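\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\chio}{\chi_{\mathrm{odd}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Odd chromatic numbers of line graphs and claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd chromatic number $\chio(G)$ of a graph $G$, first studied by Scott, is the least number of parts in a partition of $V(G)$ into sets that induce subgraphs with all degrees odd. Belmonte, Harutyunyan, K\"ohler, and Melissinos asked how this parameter behaves on line graphs and claw-free graphs, and suggested that it is bounded on line graphs. We show that it is not, and determine it for every line graph up to an additive constant: if $G$ is connected and has an even number of edges, then $\chio(L(G))=\log_2\chi(G)+O(1)$. When $G$ is a large complete graph we obtain the exact value. We also prove that the largest odd chromatic number of a connected claw-free graph of even order $n$ is $\Theta(\log n)$.
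\end{abstract}

\section{Introduction}

A graph is \emph{odd} if all of its degrees are odd, and \emph{even} if all of its degrees are even. An \emph{odd colouring} of a graph $G$ is a partition of $V(G)$ into sets that induce odd subgraphs, and the \emph{odd chromatic number} $\chio(G)$ is the least number of parts in such a partition. An odd graph has an even number of vertices, so an odd colouring can only exist if every component of $G$ has even order. (The same name is also used in the literature for an unrelated variant of proper colouring.)

The corresponding problem for even subgraphs has a complete answer. By a classical theorem of Gallai (see~\cite[Problem~5.17]{Lovasz}), two parts always suffice. Odd subgraphs are much harder to control. Even the existence of a single odd induced subgraph of linear order, in every graph without isolated vertices, was a long-standing conjecture until it was proved by Ferber and Krivelevich~\cite{FK}; their constant was recently improved by Zeng~\cite{Zeng}. As for partitions, Scott~\cite{Scott} showed in 2001 that every graph whose components have even order has an odd colouring. He also proved that the largest odd chromatic number of an $n$-vertex graph lies between $(1+o(1))\sqrt{2n}$ and $O(n/\sqrt{\log n})$, with the lower bound coming from subdivided cliques.

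Much of the subsequent work has sought to identify the graph classes in which far fewer colours are needed. Belmonte and Sau~\cite{BS} bounded the odd chromatic number in terms of the treewidth, and Aashtab, Akbari, Ghanbari, and Shidani~\cite{AAGS} studied its dependence on the maximum degree. Belmonte, Harutyunyan, K\"ohler, and Melissinos~\cite{BHKM} then began a systematic investigation. Among other results, they proved that the parameter is bounded on interval graphs, on graphs of bounded modular-width, and on graphs of bounded degree. They singled out line graphs and claw-free graphs as classes that remained to be understood, and expressed the belief that line graphs have bounded odd chromatic number. Their evidence was a theorem of Pyber~\cite{Pyber} on a similar-looking problem: the edges of every simple graph can be partitioned into four odd subgraphs.

In this paper we treat both classes. The analogy with Pyber's theorem fails for a simple reason, as every colour class of an odd colouring of $L(G)$ is a bipartite subgraph of $G$. Our main finding is that, up to a constant number of colours, this is the only obstruction.

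\subsection{Results}

Our first theorem determines the odd chromatic number of every line graph up to an additive constant. Since different components can be coloured independently, we state it for connected graphs.

\begin{theorem}\label{thm:line}
For every connected graph $G$ with a positive even number of edges, we have
\[
\ceil{\log_2\chi(G)}\le \chio(L(G))\le \ceil{\log_2\chi(G)}+48.
\]
\end{theorem}

Thus a class of line graphs has bounded odd chromatic number precisely when the underlying graphs have bounded chromatic number. Moreover, as $\binom{\chi(G)}{2}\le e(G)$, the largest odd chromatic number of a line graph of even order $n$ is $\frac12\log_2 n+O(1)$.

For complete graphs we can remove the error term. Note that $K_n$ has an even number of edges exactly when $n\equiv 0,1\pmod 4$.

\begin{theorem}\label{thm:complete}
For every sufficiently large $n\equiv 0,1\pmod 4$, we have $\chio(L(K_n))=\ceil{\log_2 n}+1$.
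\end{theorem}

Line graphs are claw-free, and our last result shows that logarithmically many colours still suffice in this larger class.

\begin{theorem}\label{thm:claw}
Let $n\ge2$ be even. Every connected claw-free graph $G$ on $n$ vertices satisfies $\chio(G)\le 25000\ln n$, and some such graph satisfies $\chio(G)\ge\frac12\log_2 n$.
\end{theorem}

We have not tried to optimise the constants $48$ and $25000$.

\paragraph{Notation.}
Graphs are finite and simple, while multigraphs may have parallel edges but no loops. We write $e(G)$, $\chi(G)$, and $\alpha(G)$ for the number of edges, the chromatic number, and the independence number of $G$, and $d_H(v)$ for the degree of a vertex $v$ in a subgraph $H$. The line graph $L(G)$ has vertex set $E(G)$, with two edges adjacent when they share an endpoint. A graph is \emph{claw-free} if it has no induced $K_{1,3}$. By a \emph{cherry} we mean a path with two edges; its middle vertex is its \emph{centre}. We write $e_1,\dots,e_r$ for the standard basis of $\F_2^r$ and $\ip{x}{y}$ for the standard bilinear form. The \emph{weight} of a vector is its number of nonzero coordinates.

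\paragraph{Organisation of the paper.}
Section~\ref{sec:lower} contains the lower bounds for all three theorems. The upper bound of Theorem~\ref{thm:line} is proved in Section~\ref{sec:upper}, that of Theorem~\ref{thm:complete} in Section~\ref{sec:complete}, and that of Theorem~\ref{thm:claw} in Section~\ref{sec:claw}. We close with some open questions in Section~\ref{sec:conclusion}.

\section{Lower bounds}\label{sec:lower}

We begin by restating odd colourings of $L(G)$ in terms of $G$, as in~\cite{BHKM}.

\begin{definition}[Mixed graph]
A graph $H$ is \emph{mixed} if each of its edges joins a vertex of odd degree to a vertex of even degree.
\end{definition}

If $H$ is a subgraph of $G$ and $uv\in E(H)$, then $uv$ has degree $d_H(u)+d_H(v)-2$ in the subgraph of $L(G)$ induced by $E(H)$. Hence $\chio(L(G))$ is the least number of mixed subgraphs into which $E(G)$ can be partitioned. We shall use several times that \emph{a mixed graph has an even number of edges}, since this number is the sum of its even degrees.

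Given any edge-colouring of $G$ with colour classes $H_1,\dots,H_r$, we define the \emph{signature} of a vertex $v$ to be
\[
\varphi(v)=\big(d_{H_1}(v),\dots,d_{H_r}(v)\big)\bmod 2\ \in\F_2^r.
\]
The first part of the next proposition is an instance of the familiar fact~\cite{HHM} that $\ceil{\log_2\chi(G)}$ bipartite graphs are needed to cover $G$.

\begin{proposition}\label{prop:lower}
Suppose that $E(G)$ is partitioned into $r\ge1$ mixed subgraphs. Then $\chi(G)\le 2^r$. If all degrees of $G$ have the same parity, then $\chi(G)\le 2^{r-1}$.
\end{proposition}

\begin{proof}
If $uv$ has colour $i$, then $\varphi(u)$ and $\varphi(v)$ differ in coordinate $i$. Thus $\varphi$ is a proper vertex-colouring of $G$. The coordinates of $\varphi(v)$ sum to $d_G(v)$ modulo $2$, so if all degrees have the same parity, then $\varphi$ takes at most $2^{r-1}$ values.
\end{proof}

This proves the lower bounds in Theorems~\ref{thm:line} and~\ref{thm:complete}. For Theorem~\ref{thm:claw}, let $n\ge2$ be even and put $m=\floor{\sqrt{2n}}$, so that $m\ge\sqrt n$ and $\binom m2\le n$. Attach pendant edges to $K_m$ until it has $n$ edges. The line graph of the result is connected and claw-free, has $n$ vertices, and has odd chromatic number at least $\log_2 m\ge\frac12\log_2 n$.

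\section{Upper bound for line graphs}\label{sec:upper}

\subsection{Proof outline}

Suppose that we divide the classes of a proper vertex-colouring into two halves and delete all edges between the halves. The two halves can then share a palette, so the chromatic number drops by a factor of about two. We would like each such cut to cost a single colour, but a cut need not be mixed. Correcting its parities by leaving some of its edges behind would prevent the halves from sharing a palette, so we correct them by \emph{adding} edges instead. For this purpose we keep three dominating classes out of the cut, and pass every wrong parity on to them. The key point is that a vertex on the odd side of a mixed graph is also allowed to be isolated, and this gives enough freedom for the errors to be absorbed.

Repeating this step leaves a graph of bounded chromatic number. By reserving a spanning tree at the start, we ensure that this graph is connected, and we finish by decomposing it into cherries.

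\subsection{Auxiliary results}

The errors will be absorbed by means of the following orientation lemma.

\begin{lemma}\label{lem:orient}
Every multigraph has an orientation in which each in-degree is either odd or zero.
\end{lemma}

\begin{proof}
We may assume that the multigraph is connected and has at least two vertices. Let $T$ be a spanning tree, let $w$ be a leaf of $T$, and let $wu$ be the edge of $T$ at $w$. Orient all edges at $w$ away from $w$, and orient the other edges outside $T$ arbitrarily. Root $T-w$ at $u$. Working from the leaves towards the root, orient the edge between each vertex $v\ne u$ and its parent so that $v$ receives odd in-degree.

Now $w$ has in-degree zero, and all vertices other than $u$ and $w$ have odd in-degree. If the in-degree of $u$ is odd, we are done. Otherwise we reverse the tree edge $wu$, after which both $u$ and $w$ have odd in-degree.
\end{proof}

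We can now show that one mixed subgraph is enough to roughly halve the chromatic number.

\begin{lemma}\label{lem:halve}
Every graph $G$ with $\chi(G)=m\ge5$ has a mixed subgraph $H$ such that
\[
\chi\big(G-E(H)\big)\le 3+\ceil{\frac{m-3}{2}}.
\]
\end{lemma}

\begin{proof}
Among all partitions of $V(G)$ into independent sets $C_1,\dots,C_m$, choose one for which $(|C_1|,|C_2|,|C_3|)$ is lexicographically largest. If $i\le3$ and $j>i$, then every vertex of $C_j$ has a neighbour in $C_i$, as otherwise it could be moved to $C_i$. Let $X$ be the union of $\ceil{(m-3)/2}$ of the classes $C_4,\dots,C_m$, and let $Y$ be the union of the remaining $\floor{(m-3)/2}$.

We build $H$ in three steps. First, we take all edges between $X$ and $Y$. Second, for each $x\in X$ whose current degree is even, we add one edge from $x$ to $C_3$. At this point every vertex of $X$ has odd degree, and every vertex of $C_1\cup C_2$ has degree zero.

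Let $D$ be the set of vertices of $Y\cup C_3$ whose current degree is odd. For each $z\in D$, choose neighbours $a_z\in C_1$ and $b_z\in C_2$ in $G$. Consider the auxiliary multigraph on $C_1\cup C_2$ that has one edge $a_zb_z$ for each $z\in D$, and orient it as in Lemma~\ref{lem:orient}. In the third step, for each $z\in D$, we add to $H$ the edge of $G$ joining $z$ to the head of its auxiliary edge.

All vertices of $Y\cup C_3$ now have even degree in $H$, and all vertices of $X$ still have odd degree. The degree of a vertex of $C_1\cup C_2$ equals its in-degree in the auxiliary multigraph, and so is odd or zero. Every edge of $H$ joins $X\cup C_1\cup C_2$ to $Y\cup C_3$, and hence $H$ is mixed.

Finally, $G-E(H)$ has no edges between $X$ and $Y$. We can therefore properly colour $X\cup Y$ with $\ceil{(m-3)/2}$ colours, and use three more for $C_1$, $C_2$, and $C_3$.
\end{proof}

To deal with graphs of small chromatic number we need two known results. The second extends Pyber's theorem to multigraphs.

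\begin{lemma}[Kotzig~\cite{Kotzig}]\label{lem:kotzig}
The edges of a connected graph with an even number of edges can be partitioned into cherries.
\end{lemma}

\begin{theorem}[Lu\v{z}ar--Petru\v{s}evski--\v{S}krekovski~\cite{LPS}]\label{thm:LPS}
The edges of every loopless multigraph can be coloured with six colours so that, at each vertex, each colour appears either an odd number of times or not at all.
\end{theorem}

\begin{lemma}\label{lem:base}
If $G$ is connected and has an even number of edges, then $E(G)$ can be partitioned into at most $6\chi(G)$ mixed subgraphs.
\end{lemma}

\begin{proof}
Partition $E(G)$ into cherries by Lemma~\ref{lem:kotzig}, and partition $V(G)$ into $\chi(G)$ independent sets. It suffices to show that, for each of these sets $I$, the union of the cherries centred in $I$ splits into six mixed subgraphs.

The two endpoints of such a cherry are distinct and lie outside $I$. Replacing each of these cherries by an edge between its endpoints therefore gives a loopless multigraph on $V(G)\setminus I$. Colour it using Theorem~\ref{thm:LPS}, and give each cherry the colour of its edge. In the union of the cherries of one colour, every edge has exactly one endpoint in $I$. The vertices of $I$ have even degree, and all other non-isolated vertices have odd degree, so this union is mixed.
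\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $T$ be a spanning tree of $G$ and put $G_0=G-E(T)$. As long as $\chi(G_j)\ge5$, let $H_{j+1}$ be the mixed subgraph of $G_j$ given by Lemma~\ref{lem:halve}, and put $G_{j+1}=G_j-E(H_{j+1})$. By induction, $\chi(G_j)-3\le\ceil{\chi(G)/2^j}$. The process therefore stops after $s\le\ceil{\log_2\chi(G)}$ steps, with $\chi(G_s)\le4$.

The uncoloured edges form the graph $R=G_s\cup T$. This graph is connected, and $\chi(R)\le\chi(G_s)\chi(T)\le 8$. It has an even number of edges, because the same is true of $G$ and of each of $H_1,\dots,H_s$. By Lemma~\ref{lem:base}, we can partition $E(R)$ into at most $48$ mixed subgraphs. Together with $H_1,\dots,H_s$, these give the required colouring.
\end{proof}

\section{Complete graphs}\label{sec:complete}

In this section we prove the upper bound of Theorem~\ref{thm:complete}. Throughout, $n\equiv0,1\pmod4$ is sufficiently large and $r=\ceil{\log_2n}+1$.

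\subsection{Main tool and proof outline}

There are no spare colours this time, so we choose the signatures first. We identify $V(K_n)$ with a suitable set $A\subseteq\F_2^r$, and call a colour $i\in[r]$ \emph{admissible} for an edge $xy$ if $x_i\ne y_i$. All our colourings will use only admissible colours. The \emph{defect} of a vertex $x$ is $\delta(x)=\varphi(x)+x$. If the $i$th coordinate of every defect is zero, then the $i$th colour class is mixed, so our aim is to make all defects vanish.

\begin{definition}[Switch]
For distinct colours $i$ and $j$, an \emph{$\{i,j\}$-switch} is an edge for which both $i$ and $j$ are admissible, and which currently has one of these two colours. To \emph{flip} the switch is to give it the other one.
\end{definition}

Flipping an $\{i,j\}$-switch adds $e_i+e_j$ to the defects of both of its endpoints. Gadgets that change the parities of two colours at a time were used by Boyadzhiyska, Das, Lesgourgues, and Petrova~\cite{BDLP} to control the colours along a Hamilton cycle; here we need such control at every vertex. We obtain it from connected graphs of switches and the following standard fact.

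\begin{lemma}\label{lem:join}
Let $S$ be a connected graph and let $Z\subseteq V(S)$ have even size. Then some subgraph of $S$ has odd degree exactly at the vertices of $Z$.
\end{lemma}

\begin{proof}
Pair up the vertices of $Z$, join each pair by a path, and take the symmetric difference of these paths.
\end{proof}

We first correct the colours $1,\dots,r-3$ one at a time, at the expense of the last three. The graph of switches between two of the last three colours is necessarily disconnected, so these three must be corrected together. It is in this second stage that we use the parity of $\binom n2$.

\subsection{Auxiliary results}

The \emph{tail} of $x\in\F_2^r$ is $\tau(x)=(x_{r-2},x_{r-1},x_r)\in\F_2^3$. A \emph{cell} of $A$ is a set of the form $\{x\in A: x_i=\varepsilon,\ \tau(x)=t\}$, where $i\in[r-3]$, $\varepsilon\in\F_2$, and $t\in\F_2^3$.

\begin{lemma}\label{lem:labels}
There is a set $A\subseteq\F_2^r$ of size $n$ such that every vector in $A$ has weight congruent to $n-1$ modulo $2$, the vectors in $A$ sum to zero, and every cell of $A$ has size at least $n/64$.
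\end{lemma}

\begin{proof}
Let $P$ be the set of all vectors whose weight is congruent to $n-1$, so that $|P|=2^{r-1}\ge n$. Choose vectors $u,u'$ of even weight whose supports have union $[r-3]$, and let
\[
U=\operatorname{span}\{u,\ u',\ e_1+e_{r-2},\ e_1+e_{r-1},\ e_1+e_r\}.
\]
Then $|U|\le32$, and $P$ is a union of cosets of $U$. For each $i\in[r-3]$, the map $x\mapsto(x_i,\tau(x))$ takes all sixteen values on $U$, and hence on each coset of $U$.

Fix a two-dimensional subspace $U_0$ of $U$, and note that the four vectors in any coset of $U_0$ sum to zero. List the cosets of $U_0$ contained in $P$ so that those lying in a common coset of $U$ are consecutive, and so that $U_0$ itself comes last if $0\in P$. Let $A$ be the union of the first $\floor{n/4}$ of them, together with the zero vector if $n\equiv1\pmod 4$. In the latter case $0\in P$, and $0$ has not already been chosen because $n-1<|P|$. The set $A$ has size $n$ and sum zero. It contains at least $\floor{(n-1)/32}\ge n/64$ full cosets of $U$, each of which meets every cell.
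\end{proof}

From now on we fix such a set $A$ as the vertex set of $K_n$. Let $W=\{011,101,110\}\subseteq\F_2^3$. Each $w\in W$ specifies two of the last three colours, and we call a switch for this pair of colours a \emph{$w$-switch}. The next lemma sets aside the edges that will serve as switches.

\begin{lemma}\label{lem:reserve}
There are pairwise edge-disjoint spanning subgraphs $S_i$, for $i\in[r-3]$, and $S_w$, for $w\in W$, of $K_n$ with the following properties.
\begin{enumerate}
\item Each $S_i$ is connected, and each of its edges $xy$ satisfies $x_i\ne y_i$ and $\tau(x)\ne\tau(y)$.
\item Each edge $xy$ of $S_w$ satisfies $\tau(x)+\tau(y)\in\{w,111\}$, and the components of $S_w$ are the two sets $\{x\in A:\ip{w}{\tau(x)}=\varepsilon\}$ with $\varepsilon\in\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The index set $J=[r-3]\cup W$ has size $r$. Assign each edge of $K_n$ to one of the graphs $G_j$, $j\in J$, uniformly and independently at random. Given $j\in J$, distinct vertices $x,y$, and a cell $Q$, the probability that $x$ and $y$ have no common $G_j$-neighbour in $Q$ is at most $(1-r^{-2})^{n/64-2}$. There are at most $16r^2n^2$ such choices and $r=O(\log n)$. We may therefore fix an outcome in which, in each $G_j$, any two vertices have a common neighbour in every cell.

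Let $S_i$ consist of the edges $xy$ of $G_i$ with $x_i\ne y_i$ and $\tau(x)\ne\tau(y)$. If $x$ and $y$ are distinct and $x_i=y_i$, then they have a common neighbour in $S_i$, as we see by taking a cell with the opposite $i$th coordinate and with a tail different from $\tau(x)$ and $\tau(y)$. Thus each side of the bipartite graph $S_i$ lies within one component, and there is an edge between the sides. Hence $S_i$ is connected.

Let $S_w$ consist of the edges $xy$ of $G_w$ with $\tau(x)+\tau(y)\in\{w,111\}$. Any two vertices with the same tail $t$ have a common neighbour in $S_w$ with tail $t+w$, and another with tail $t+111$. The components of $S_w$ therefore correspond to the cosets of $\operatorname{span}\{w,111\}$ in $\F_2^3$, and this subspace is the kernel of $t\mapsto\ip wt$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We start with the following colouring. For $w\in W$, each edge of $S_w$ receives one of the two colours specified by $w$. Both are admissible, so the edge is a $w$-switch. Every other edge whose endpoints have different tails receives an admissible colour among the last three. The remaining edges receive arbitrary admissible colours.

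Two facts hold for every colouring that we consider. Each defect $\delta(x)$ has even weight, since the weights of $\varphi(x)$ and $x$ are both congruent to $n-1$. Moreover, the handshake lemma and Lemma~\ref{lem:labels} give
\begin{equation}\label{eq:sum}
\sum_{x\in A}\delta(x)=\sum_{x\in A}\varphi(x)+\sum_{x\in A}x=0.
\end{equation}

\paragraph{Correcting all but three colours.}
Let $i\in[r-3]$. By~\eqref{eq:sum}, the set $Z_i$ of vertices whose defect has a nonzero $i$th coordinate has even size. Apply Lemma~\ref{lem:join} to $S_i$ and $Z_i$, and give colour $i$ to all edges of the resulting subgraph. This colour is admissible for them, and the change clears the $i$th coordinate of every defect. These edges previously had one of the last three colours, so no other colour in $[r-3]$ is affected.

After doing this for each $i\in[r-3]$, we may regard each $\delta(x)$ as a vector of even weight in $\F_2^3$. The edges of the graphs $S_w$ have not been touched. The first $r-3$ colour classes are mixed, and so have even size. Since $\binom n2$ is even, the last three colour classes $H_{r-2},H_{r-1},H_r$ have an even number of edges in total. Each edge of $H_i$ has exactly one endpoint $x$ with $x_i=1$, and the number of $x\in A$ with $x_i=1$ is even. Hence, in $\F_2$,
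\begin{equation}\label{eq:inner}
\sum_{x\in A}\ip{\delta(x)}{\tau(x)}=\sum_{i=r-2}^r\ \sum_{x\in A:\,x_i=1}\big(d_{H_i}(x)+1\big)=\sum_{i=r-2}^r e(H_i)=0.
\end{equation}

\paragraph{Correcting the last three colours.}
Write $\delta(x)=\sum_{w\in W}f_w(x)\,w$ with coefficients $f_w(x)\in\F_2$, and put
\[
a_w=\sum_{x\in A}f_w(x)\qquad\text{and}\qquad b_w=\sum_{x\in A}f_w(x)\ip{w}{\tau(x)}.
\]
The only nontrivial linear relation among the three vectors of $W$ is that they sum to zero. Thus~\eqref{eq:sum} says that the three values $a_w$ are equal, while~\eqref{eq:inner} says that $\sum_{w\in W}b_w=0$.

We claim that the coefficients can be chosen so that all $a_w$ and $b_w$ vanish. For any vertex $x$, adding $1$ to all three coefficients $f_w(x)$ gives another representation of $\delta(x)$. This operation adds $1$ to each $a_w$ and adds $\ip w{\tau(x)}$ to each $b_w$. As the $b_w$ sum to zero, there is some $t\in\F_2^3$ with $b_w=\ip wt$ for all $w\in W$. Performing the operation at a vertex with tail $t$ makes every $b_w$ zero. If the common value of the $a_w$ is then $1$, we also perform it at a vertex with tail $000$. This proves the claim.

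For $w\in W$, let $Z_w=\{x\in A:f_w(x)=1\}$. Since $a_w=b_w=0$, this set has an even number of vertices in each of the two components of $S_w$. By Lemma~\ref{lem:join}, some subgraph of $S_w$ has odd degree exactly at $Z_w$. Flipping all of its edges adds $f_w(x)\,w$ to the defect of each vertex $x$. Once this has been done for all three $w\in W$, every defect is zero, and so all $r$ colour classes are mixed.
\end{proof}

\section{Claw-free graphs}\label{sec:claw}

We now colour the vertices of a claw-free graph directly. It is not enough to remove large odd induced subgraphs greedily, since this may leave components of odd order. We protect the remainder with a connected dominating set when most degrees are large, and with a perfect matching otherwise. We rely on the following three results.

\begin{theorem}[Gallai; see~\cite{Lovasz}]\label{thm:gallai}
The vertex set of every graph can be partitioned into two (possibly empty) sets that induce even subgraphs.
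\end{theorem}

\begin{theorem}[Ferber--Krivelevich~\cite{FK}]\label{thm:FK}
Every $n$-vertex graph without isolated vertices has an odd induced subgraph on at least $n/10000$ vertices.
\end{theorem}

\begin{theorem}[Las Vergnas~\cite{LV}, Sumner~\cite{Sumner}]\label{thm:PM}
Every connected claw-free graph of even order has a perfect matching.
\end{theorem}

\begin{proposition}\label{prop:step}
Let $G$ be a connected claw-free graph of even order $n$. Then there is a set $B$ of at least $n/25000$ vertices such that $G[B]$ is odd and every component of $G-B$ has even order.
\end{proposition}

\begin{proof}
Call a vertex \emph{light} if its degree is at most $19$.

\medskip
\noindent\underline{Case 1}: There are at most $n/10$ light vertices. As $G$ is claw-free, each vertex has at most two neighbours in any independent set. The degrees of the vertices of an independent set therefore sum to at most $2n$, so at most $n/10$ of them are not light. It follows that $\alpha(G)\le n/5$.

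We find a small connected dominating set by the argument of Duchet and Meyniel~\cite{DM}. Start with $I=D=\{v\}$ for any vertex $v$. While $I$ is not dominating, choose a vertex $x$ at distance exactly two from $I$. Add $x$ to $I$, and add to $D$ both $x$ and a neighbour of $x$ adjacent to the previous set $I$. Throughout, $I$ is independent, $G[D]$ is connected, and $|D|\le2|I|$. We end with a connected dominating set $D$ of size at most $2n/5$.

The isolated vertices of $G-D$ form an independent set, so at least $2n/5$ vertices of $G-D$ are not isolated. By Theorem~\ref{thm:FK}, some set $B\subseteq V(G)\setminus D$ of size at least $n/25000$ induces an odd subgraph. The graph $G-B$ contains $D$ and is therefore connected. Its order is even because $|B|$ is.

\medskip
\noindent\underline{Case 2}: There are more than $n/10$ light vertices. Take a perfect matching, which exists by Theorem~\ref{thm:PM}. It contains $s\ge n/20$ edges $u_1v_1,\dots,u_sv_s$ in which $u_i$ is light. Say that distinct indices $i$ and $j$ \emph{conflict} if $u_i$ has a neighbour in $\{u_j,v_j\}$ or $u_j$ has a neighbour in $\{u_i,v_i\}$. There are at most $18s$ conflicting pairs, so Tur\'an's theorem gives a set of at least $s/37$ indices with no conflicts. By Theorem~\ref{thm:gallai}, it has a subset $J$ of size at least $s/74$ such that $\{v_j:j\in J\}$ induces an even subgraph.

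Let $B=\{u_j,v_j:j\in J\}$, so that $|B|\ge n/740$. In $G[B]$, the only neighbour of $u_j$ is $v_j$, while $v_j$ is adjacent to $u_j$ and to an even number of other vertices. Thus $G[B]$ is odd. Finally, $G-B$ has a perfect matching, so all of its components have even order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
We colour in rounds, maintaining that each component of the uncoloured graph has even order. In each round, we apply Proposition~\ref{prop:step} to every such component and give the union of the resulting sets a new colour. This union induces an odd subgraph, since there are no edges between different components. After $j$ rounds at most $ne^{-j/25000}$ vertices are uncoloured, which is fewer than two when $j=\floor{25000\ln n}$. The number of uncoloured vertices is even, so it is then zero. The lower bound was proved in Section~\ref{sec:lower}.
\end{proof}

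\section{Concluding remarks}\label{sec:conclusion}

We have determined the odd chromatic number of every line graph up to an additive constant, and its maximum over claw-free graphs up to a constant factor. We end with three directions in which these results might be sharpened.

\paragraph{The additive constant.}
The entire loss in Theorem~\ref{thm:line} comes from Lemma~\ref{lem:base}, which we apply only to an $8$-colourable graph. Any better bound for such graphs would therefore carry over to all graphs. Theorem~\ref{thm:complete} shows that the constant cannot be zero.

\begin{question}
What is the least $c$ such that $\chio(L(G))\le\ceil{\log_2\chi(G)}+c$ for every connected graph $G$ with an even number of edges?
\end{question}

Adjacent vertices of a mixed graph have different degrees, so mixed graphs are \emph{locally irregular}. Bensmail, Merker, and Thomassen~\cite{BMT} used degree parities, together with partitions into logarithmically many bipartite graphs, to decompose graphs into few locally irregular subgraphs. Their methods may help to reduce $c$.

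\paragraph{A local bound for claw-free graphs.}
The clique number of $L(G)$ is at least the maximum degree of $G$, and hence at least $\chi(G)-1$. By Theorem~\ref{thm:line}, the odd chromatic number of a line graph is thus at most logarithmic in its clique number. The proof of Theorem~\ref{thm:claw} only gives a bound in terms of the order.

\begin{question}
Does every connected claw-free graph of even order and clique number $\omega$ have odd chromatic number $O(\log\omega)$?
\end{question}

\paragraph{Excluding larger stars.}
After a change of constants, Case~1 of Proposition~\ref{prop:step} applies to graphs with no induced $K_{1,t}$, for any fixed $t$. Case~2 requires a perfect matching, which such graphs need not have when $t\ge4$.

\begin{question}
For fixed $t\ge4$, does every connected graph of even order $n$ with no induced $K_{1,t}$ have odd chromatic number $O(\log n)$?
\end{question}

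\end{document}
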